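\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\G}{\mathbb{G}}
\newcommand{\dG}{\hat{\mathbb{G}}}
\newcommand{\Co}{{\cal C}_0}
\newcommand{\id}{\mathrm{id}}
\newcommand{\A}{{\mathfrak A}}
\newcommand{\tA}{\tilde{\mathfrak A}}
\newcommand{\B}{{\mathfrak B}}
\newcommand{\HH}{{\mathfrak H}}
\newcommand{\KK}{{\mathfrak K}}
\newcommand{\K}{{\cal K}}
\newcommand{\N}{{\cal N}}
\newcommand{\cl}{\check{\lambda}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Ad}{\operatorname{Ad}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{items}{\begin{enumerate}[\rm (i)]}{\end{enumerate}}
\newenvironment{alphitems}{\begin{enumerate}[\rm (a)]}{\end{enumerate}}

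\title{Weakly compact multipliers and ideals in second duals\\ over locally compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
By a theorem of V.\ Runde, a locally compact quantum group $\G$ is compact precisely when $L^1(\G)$ is an ideal in its second dual. For groups, S.\ Sakai proved that one non-zero weakly compact multiplier already forces compactness, so that it suffices for $L^1(G)$ to contain a non-zero ideal of $L^1(G)^{\ast\ast}$. We prove Sakai's theorem for all regular quantum groups and show that it is false in general: for the quantum $E(2)$ group, the kernel of the canonical map from $L^1(\G)$ onto $L^1(\mathbb T)$ is an ideal of $L^1(\G)^{\ast\ast}$. For arbitrary $\G$, we obtain two substitutes. Compactness of $\G$ is equivalent to a subspace of finite codimension in $L^1(\G)$ being an ideal of $L^1(\G)^{\ast\ast}$, and also to the existence of a non-zero weakly compact multiplier of $L^1(\G\times\G)$.
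\end{abstract}

{\small\noindent{\it Keywords\/}: locally compact quantum group; quantum $E(2)$ group; regularity; second dual; weakly compact multiplier.

\noindent 2020 {\it Mathematics Subject Classification\/}: Primary 46L67; Secondary 43A22, 46H10, 47B07.}

\section*{Introduction}

Compactness of a locally compact quantum group $\G$ (\cite{KV1}, \cite{KV2}) can be read off from the second dual of its convolution algebra. Unifying results of S.\ Watanabe on group algebras (\cite{Wat}) and of A.\ T.-M.\ Lau on Fourier algebras (\cite{Lau}), V.\ Runde showed that $\G$ is compact exactly when $L^1(\G)$ is an ideal in $L^1(\G)^{\ast\ast}$ (\cite[Theorem 3.8]{Run}). This condition says that multiplication by \emph{every} element of $L^1(\G)$ is weakly compact. For groups, far less is needed: by a theorem of S.\ Sakai (\cite{Sak}), \emph{one} non-zero element will do. Is the same true for quantum groups?

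Runde's theorem has been generalized in terms of module maps by Z.\ Hu, M.\ Neufang, and Z.-J.\ Ruan (\cite{HNR}). Quantum versions of Sakai's theorem are the subject of \cite{AKMMN} and \cite{MM}, which are the closest predecessors of this paper. It is known that one element $h$ suffices provided that $h(1)\neq0$, and we claim no novelty for this or for statements about norm compact multipliers. The difficulty lies with weakly compact multiplication by elements of the augmentation ideal $\{h\in L^1(\G):h(1)=0\}$. For a group one can pass from $h$ to $|h|$, but there is no such device in general.

We show that the answer is negative. For S.\ L.\ Woronowicz's quantum $E(2)$ group, which is not compact, the elements with weakly compact multiplication form a non-zero ideal, with quotient $L^1(\mathbb T)$ (Theorem \ref{E2}). The answer is positive, however, for all quantum groups that are regular in the sense of \cite{BS}, and thus for all Kac algebras and all discrete quantum groups (Theorem \ref{regthm}). A counterexample has to be semi-regular without being regular, and it cannot be a product of two non-compact quantum groups.

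We also strengthen Runde's theorem with no hypothesis on $\G$. First, $\G$ is compact as soon as $L^1(\G\times\G)$ has a non-zero weakly compact multiplier, or $L^1(\G)$ has a non-zero multiplier whose adjoint is strong-to-norm continuous on bounded sets (Theorem \ref{genthm}). Secondly, $\G$ is compact as soon as some subspace of finite codimension in $L^1(\G)$, such as the augmentation ideal, is a one-sided ideal of $L^1(\G)^{\ast\ast}$ (Theorem \ref{codim}). The positive results all rest on Proposition \ref{transfer}, which transfers weak compactness from $L^1(\G)$ to a statement about operators on $L^2(\G)$.

\section{Weakly compact multipliers}

Our notation follows \cite{Run}. Thus $\G$ has co-multiplication $\Gamma$, left and right Haar weights $\phi$ and $\psi$, and multiplicative unitary $W\in L^\infty(\G)\bar\otimes L^\infty(\dG)$. We write $\HH:=L^2(\G)$, $\K$ for the compact operators on $\HH$, and $[\,\cdot\,]$ for the closed linear span. The GNS map, modular conjugation, and modular group of $\phi$ are $\Lambda$, $J$, and $(\sigma_t)$. The scaling group, unitary antipode, and modular element are $(\tau_t)$, $R$, and $\delta$. Objects belonging to $\dG$ carry a hat. For $f\in L^1(\G)$, let $\bar f(x):=\overline{f(x^\ast)}$, $f^\natural:=\bar f\circ R$, and
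\[
 \lambda(f):=(f\otimes\id)(W),\qquad \cl(f):=(f\otimes\id)(W^\ast)=\lambda(\bar f)^\ast .
\]
The homomorphism $\lambda$ is injective and has dense range in $\Co(\dG)$. By modular theory,
\begin{equation}\label{tomita}
 xJ\Lambda(c)=JcJ\Lambda(x)\quad\text{and}\quad \Lambda(x\sigma_{-i/2}(b))=Jb^\ast J\Lambda(x)
\end{equation}
for $x,c\in\N_\phi$ and $\sigma$-analytic $b$. We shall use the following facts from \cite{KV1} and \cite{KV2}.
\begin{alphitems}
\item The space $\Co(\G)\cap\N_\phi$ is dense in $\Co(\G)$ and has dense image under $\Lambda$; likewise for $\psi$. The group $(\sigma_t)$ acts continuously on $\Co(\G)$, and $[\Gamma(\Co(\G))(\Co(\G)\otimes1)]=\Co(\G)\otimes_{\min}\Co(\G)$.
\item We have $R(x)=\hat Jx^\ast\hat J$. The conjugation $\hat J$ normalizes $L^\infty(\G)$ and $\Co(\G)$, and $J$ normalizes $L^\infty(\dG)$ and $\Co(\dG)$. The two conjugations commute up to a scalar, and $L^\infty(\G)'\cap L^\infty(\dG)'=\mathbb C1$.
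\item There is a unitary $V\in L^\infty(\dG)'\bar\otimes L^\infty(\G)$ with $\Gamma x=V(x\otimes1)V^\ast$ for $x\in L^\infty(\G)$.
\item There is a non-singular positive operator $P$ on $\HH$ such that $P^{it}$ implements $\tau_t$ and commutes with $J$ and $\hat J$, and $P^{it}\otimes P^{it}$ commutes with $W$. Moreover, $W$ is manageable: for $\xi,\xi'\in\HH$, $\eta\in{\cal D}(P^{-1/2})$, and $\eta'\in{\cal D}(P^{1/2})$,
\begin{equation}\label{manage}
 \langle W(\xi\otimes\eta),\xi'\otimes\eta'\rangle=\langle W^\ast(\hat J\xi'\otimes P^{-1/2}\eta),\hat J\xi\otimes P^{1/2}\eta'\rangle .
\end{equation}
\end{alphitems}

For $f\in L^1(\G)$, the adjoint of $g\mapsto f\ast g$ is
\[
 T_f\!:L^\infty(\G)\to L^\infty(\G),\quad x\mapsto(f\otimes\id)(\Gamma x).
\]
It leaves $\Co(\G)$ and $\N_\phi$ invariant, and
\begin{equation}\label{impl}
 \Lambda(T_fx)=\cl(f)\Lambda(x)\qquad(x\in\N_\phi).
\end{equation}

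\begin{definition}
Let $I(\G)$ be the set of those $h\in L^1(\G)$ for which $g\mapsto h\ast g$ is weakly compact.
\end{definition}

By Gantmacher's theorem, $h\in I(\G)$ if and only if $T_h$ is weakly compact, and also if and only if $h\ast L^1(\G)^{\ast\ast}\subset L^1(\G)$. Clearly, $I(\G)$ is a closed two-sided ideal of $L^1(\G)$. It is invariant under $h\mapsto\bar h$ and $h\mapsto h\circ\tau_t$, because these maps are multiplicative surjective isometries. Being weakly closed, $I(\G)$ is the largest right ideal of $L^1(\G)^{\ast\ast}$ contained in $L^1(\G)$. The choice of Arens product plays no role here.

A \emph{multiplier} of $L^1(\G)$ is a bounded operator $L$ satisfying either $L(f\ast g)=(Lf)\ast g$ for all $f,g$ (a left multiplier) or $L(f\ast g)=f\ast Lg$ for all $f,g$ (a right multiplier). We do not require complete boundedness. Conjugation by the involution $^\natural$ interchanges the two kinds. If $L$ is a left multiplier and $h=Lf$, then
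\begin{equation}\label{mult}
 T_h=T_f\circ L^\ast .
\end{equation}
Hence $L^1(\G)$ has a non-zero weakly compact multiplier if and only if $I(\G)\neq\{0\}$.

\begin{lemma}\label{basic}
Let $\G$ be a locally compact quantum group, and let $h\in I(\G)$. Then:
\begin{items}
\item $\|T_hx_j\|\to0$ for each bounded net $(x_j)$ in $L^\infty(\G)$ that tends to $0$ strongly$^\ast$;
\item if $\G$ is not compact, then $h(u)=0$ for each unitary $u\in L^\infty(\G)$ with $\Gamma u=u\otimes u$.
\end{items}
\end{lemma}
\begin{proof}
(i) holds because the Mackey topology agrees with the strong$^\ast$ topology on bounded sets, by Akemann's theorem (\cite[Theorem III.5.7]{Tak}).

(ii) As a weakly compact adjoint operator, $T_h$ is $w^\ast$-to-weak continuous. It leaves the $w^\ast$-dense subspace $\Co(\G)$ invariant, so its range lies in $\Co(\G)$. Thus $h(u)u=T_hu\in\Co(\G)$. Since $\Co(\G)$ is not unital, $h(u)=0$.
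\end{proof}

The next lemma shows that convolution is always weakly compact locally. Let $D$ be the linear span of $\{g\in L^1(\G):0\le g\le\psi\}$.

\begin{lemma}\label{local}
Let $\G$ be a locally compact quantum group, let $f\in L^1(\G)$, and let $a\in\Co(\G)$. Then:
\begin{items}
\item $D$ is dense in $L^1(\G)$, and for each $g\in D$ there is $C_g\geq0$ with $\|T_gx\|\le C_g\,\psi(x^\ast x)^{1/2}$ for $x\in\N_\psi$;
\item the operators $x\mapsto(T_fx)a$ and $x\mapsto aT_fx$ on $L^\infty(\G)$ are norm limits of finite sums of operators $x\mapsto T_g(xb)$ and $x\mapsto T_g(b^\ast x)$, respectively, with $g\in D$ and $b\in\Co(\G)\cap\N_\psi$;
\item the operators $x\mapsto(T_fx)a$ and $x\mapsto aT_fx$ are weakly compact.
\end{items}
\end{lemma}
\begin{proof}
(i) By the analogue of (\ref{tomita}) for $\psi$, the vector functional of $J_\psi\Lambda_\psi(c)$ lies in $D$ for each $c\in\N_\psi$. So $D$ is dense. For $0\le g\le\psi$ and a normal state $\omega$, the Schwarz inequality and right invariance give
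\[
 \omega((T_gx)^\ast T_gx)\le\|g\|\,g((\id\otimes\omega)\Gamma(x^\ast x))\le\|g\|\,\psi(x^\ast x).
\]

(ii) By density, we may suppose that $f=f_0(\,\cdot\,c)$ with $f_0\in L^1(\G)$ and $c\in\Co(\G)$. Then $(T_fx)a=(f_0\otimes\id)((\Gamma x)(c\otimes a))$. Approximate $c\otimes a$ by a sum $\sum_j(\Gamma b_j)(c_j\otimes1)$ with $b_j\in\Co(\G)\cap\N_\psi$ and $c_j\in\Co(\G)$. This approximates our operator by $x\mapsto\sum_jT_{f_j}(xb_j)$, where $f_j=f_0(\,\cdot\,c_j)$. Finally, approximate each $f_j$ from $D$. The second assertion follows from the identity $(T_fx)^\ast=T_{\bar f}(x^\ast)$.

(iii) By (i), $x\mapsto T_g(xb)$ factors through the Hilbert space valued map $x\mapsto x\Lambda_\psi(b)$. Hence the first operator is weakly compact by (ii). Taking adjoints in $L^\infty(\G)$, we get the same for the second.
\end{proof}

If $\G$ is compact, we may take $a=1$, which recovers the equality $I(\G)=L^1(\G)$ from \cite{Run}.

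\section{Regularity and compact operators}

Let $\Sigma$ be the flip on $\HH\otimes\HH$, and let ${\cal C}(W):=[(\id\otimes\omega)(\Sigma W):\omega\in{\cal B}(\HH)_\ast]$. One calls $\G$ \emph{regular} if ${\cal C}(W)=\K$ (\cite{BS}) and \emph{semi-regular} if ${\cal C}(W)\supset\K$ (\cite{Baa}). Kac algebras, compact quantum groups, and discrete quantum groups are regular. Set
\[
 \A:=[\Co(\dG)\Co(\G)],\qquad \tA:=J\A J=[\Co(\dG)\,J\Co(\G)J],\qquad \B:=\A+\tA+\K .
\]
Our first lemma is known (see \cite{BSV}). We give the short proof in the present conventions.

\begin{lemma}\label{cross}
The space $\A$ is an irreducible $C^\ast$-algebra, and ${\cal C}(W)=U\A U^\ast$ for $U:=\hat JJ$. In particular, $\G$ is regular if and only if $\A=\K$, and semi-regular if and only if $\A\cap\K\ne\{0\}$.
\end{lemma}
\begin{proof}
For $a,c\in\Co(\G)$ and $f=f_0(c\,\cdot\,)$, fact (a) yields
\[
 \cl(f)a=(f_0\otimes\id)((c\otimes1)(\Gamma a)W^\ast)\in[\Co(\G)\Co(\dG)].
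\]
So $\A$ is a $C^\ast$-algebra. It is irreducible by (b).

The space ${\cal C}(W)$ is the closed span of the operators $c_{\eta,\xi'}$ given by
\[
 \langle c_{\eta,\xi'}\xi,\eta'\rangle=\langle W(\xi\otimes\eta),\xi'\otimes\eta'\rangle,
 \qquad\text{i.e.,}\qquad c_{\eta,\xi'}\xi=\lambda(\omega_{\xi,\xi'})\eta .
\]
Take $\xi'=J\Lambda(a)$ and $\eta=\hat J\hat\Lambda(b)$ with $a\in\Co(\G)\cap\N_\phi$ and $b\in\Co(\dG)\cap\N_{\hat\phi}$. By (\ref{tomita}), we have $\omega_{\xi,\xi'}(x^\ast)=\langle Ja^\ast J\xi,\Lambda(x)\rangle$ for $x\in\N_\phi$. By the definition of the dual weight, this means that $\hat\Lambda(\lambda(\omega_{\xi,\xi'}))=Ja^\ast J\xi$. Now (\ref{tomita}) for $\dG$ shows that $c_{\eta,\xi'}=(\hat Jb\hat J)(Ja^\ast J)$. The equality ${\cal C}(W)=U\A U^\ast$ follows from (a) and (b). Finally, an irreducible $C^\ast$-algebra that contains a non-zero compact operator contains $\K$.
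\end{proof}

Without regularity, $\A$ and $\tA$ fail to consist of compact operators, but they do so at opposite ends of the spectrum of $P$.

\begin{lemma}\label{ends}
Let $\G$ be a locally compact quantum group. Then:
\begin{items}
\item $\A\tA\subset\K$, and $\B$ is a $C^\ast$-algebra;
\item $\B\,1_{[1/r,r]}(P)\subset\K$ for each $r\geq1$;
\item $\B\cap L^\infty(\dG)$ is contained in the closed ideal of $L^\infty(\dG)$ spanned by the minimal projections.
\end{items}
\end{lemma}
\begin{proof}
Let $E_r:=1_{(0,r]}(P)$ and $\eta\in{\cal D}(P^{-1/2})$. By (\ref{manage}),
\[
 \langle E_rc_{\eta,\xi'}\xi,\eta'\rangle=\langle\zeta,\hat J\xi\otimes\eta'\rangle,\quad\text{where}\quad
 \zeta:=(1\otimes P^{1/2}E_r)W^\ast(\hat J\xi'\otimes P^{-1/2}\eta).
\]
So $E_rc_{\eta,\xi'}$ is a Hilbert--Schmidt operator. Since $U$ commutes with $P$, Lemma \ref{cross} gives $E_r\A\subset\K$, and hence $\A E_r\subset\K$. By (d), we have $JE_rJ=\hat JE_r\hat J=1_{[1/r,\infty)}(P)$. This projection therefore multiplies both $\tA$ and $\hat J\A\hat J$ into $\K$, from either side. This proves (ii).

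Inserting $1=E_1+(1-E_1)$ between the factors, we obtain
\[
 \A\tA\subset\K\qquad\text{and}\qquad\A\,(\hat J\A\hat J)\subset\K .
\]
Thus $\B$ is the preimage of the sum of two orthogonal $C^\ast$-subalgebras of the Calkin algebra, which proves (i).

Since $\A=[\A\Co(\G)]$, the second inclusion yields $\A\,\hat J\Co(\dG)\hat J\subset\K$. Conjugation by $J$ gives the same with $\tA$ in place of $\A$, and so $\B\,\hat J\Co(\dG)\hat J\subset\K$. Let $y\in\B\cap L^\infty(\dG)$ be positive, and let $p:=1_{[\epsilon,\infty)}(y)$ with $\epsilon>0$. An approximate identity of $\Co(\dG)$ is also one for $\B$. So there is a positive contraction $b\in\Co(\dG)$ with $\|(1-b)p\|\le\frac12$, whence $pbp\geq\frac12p$. As $p\in L^\infty(\dG)y$, the operator $p\hat Jb\hat J$ is compact. Consequently, so is
\[
 p\,\hat Jpbp\hat J\geq\tfrac12\,p\hat Jp\hat J .
\]
The range of $p\hat Jp\hat J$ is the standard Hilbert space of $pL^\infty(\dG)p$, so this algebra is finite-dimensional. Hence $p$ is a finite sum of minimal projections. Since $\|y-yp\|\le\epsilon$, this proves (iii).
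\end{proof}

M.\ Kalantar showed that a regular $\G$ is compact if $L^\infty(\dG)$ contains a non-zero compact operator (\cite{Kal}). We need a stronger statement, which comes from translating to infinity.

\begin{lemma}\label{push}
Let $\G$ be a non-compact locally compact quantum group. Then there are unital completely positive maps $\Phi$ and $\tilde\Phi$ on ${\cal B}(\HH)$ which fix $L^\infty(\dG)$ pointwise and vanish on $\A+\K$ and on $\tA+\K$, respectively.
\end{lemma}
\begin{proof}
As $\Co(\G)$ is not unital, some state of $L^\infty(\G)$ vanishes on it. Hence there is a net $(f_j)$ of normal states tending to $0$ pointwise on $\Co(\G)$. Set $\Phi_j(X):=(\id\otimes f_j)(V(X\otimes1)V^\ast)$, and let $\Phi$ be a point-$w^\ast$ cluster point of $(\Phi_j)$. By (c), $\Phi$ fixes $L^\infty(\dG)$. For $a\in\Co(\G)$ and $\omega\in L^1(\G)$, we have $\omega(\Phi_j(a))=f_j(T_\omega a)\to0$, so that $\Phi(a)=0$. By the Schwarz inequality, $\Phi$ vanishes on $[{\cal B}(\HH)\Co(\G)]$, which contains $\A+\K$. Set $\tilde\Phi(X):=J\Phi(JXJ)J$.
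\end{proof}

\section{Compact quantum groups}

To pass from $L^\infty(\G)$ to $\HH$, we use a variant of the Krein--Lax lemma on symmetrizable operators (\cite{Lax}).

\begin{lemma}\label{lax}
Let $A$ be a bounded operator on $L^\infty(\G)$ with $A\N_\phi\subset\N_\phi$, and let $S\in{\cal B}(\HH)$ be self-adjoint with $\Lambda(Ax)=S\Lambda(x)$ for $x\in\N_\phi$. Then $\|S\|\le\|A\|$.
\end{lemma}
\begin{proof}
Let $E$ be the spectral measure of $S$. For $x,c\in\N_\phi$ and $\zeta\in\HH$, consider the compactly supported complex measure $\mu:=\langle JcJE(\cdot)\Lambda(x),\zeta\rangle$. By (\ref{tomita}), its $n$-th moment is $\langle(A^nx)J\Lambda(c),\zeta\rangle=O(\|A\|^n)$. Hence the Cauchy transform of $\mu$ extends holomorphically to $\{z:|z|>\|A\|\}$. By Stieltjes inversion, $\mu$ is supported in $[-\|A\|,\|A\|]$. Since $x$, $c$, and $\zeta$ are arbitrary, the same holds for $E$.
\end{proof}

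We call an operator on $L^\infty(\G)$ \emph{strong-to-norm continuous} if it maps bounded, strongly null nets to norm null nets.

\begin{proposition}\label{transfer}
Let $\G$ be a locally compact quantum group, and let $h\in L^1(\G)$.
\begin{items}
\item If $h\in I(\G)$, then $\lambda(h)\in\B$.
\item If $T_h$ is strong-to-norm continuous, then $\cl(h)\in\tA$.
\end{items}
\end{proposition}
\begin{proof}
Since $I(\G)$ is invariant under $h\mapsto\bar h$, it suffices in (i) to show that $\cl(h)\in\B$. As $T_{h\circ\tau_t}=\tau_{-t}T_h\tau_t$, each of the two hypotheses defines a closed, $\tau$-invariant subspace of $L^1(\G)$. We may thus replace $h$ by its approximants $\frac n{\sqrt\pi}\int e^{-n^2t^2}h\circ\tau_t\,dt$. Then $\bar h$ lies in the $^\ast$-algebra $L^1_\ast(\G)$, on which $\lambda$ is a $^\ast$-representation (\cite{Kus}). So, with $y:=\cl(h)$, there is $g\in L^1(\G)$ such that $\cl(g)=y^\ast$.

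Let $(u_j)$ be an approximate identity of positive contractions for $\Co(\G)$, and set
\[
 e_j:=\frac1{\sqrt\pi}\int e^{-t^2}\sigma_t(u_j)\,dt,\qquad
 b_j:=\sigma_{-i/2}(1-e_j)=\frac1{\sqrt\pi}\int e^{-(t+i/2)^2}\sigma_t(1-u_j)\,dt .
\]
The $e_j$ are positive contractions in $\Co(\G)$. We have $\sigma_t(1-u_j)\to0$ strongly, uniformly for $t$ in compact sets. So the bounded nets $(1-e_j)$ and $(b_j)$ tend to $0$ strongly$^\ast$.

(i) Define $A_jx:=T_h((1-e_j)(T_gx)b_j)$. For any choice of contractions $x_j$, the net $((1-e_j)(T_gx_j)b_j)$ tends to $0$ strongly$^\ast$. Hence $\|A_j\|\to0$ by Lemma \ref{basic}(i). By (\ref{tomita}) and (\ref{impl}),
\[
 \Lambda(A_jx)=yc_jy^\ast\Lambda(x)\qquad(x\in\N_\phi),
\]
where $c_j:=(1-e_j)J(1-e_j)J$ is a positive contraction. Lemma \ref{lax} gives $\|yc_j\|^2\le\|yc_jy^\ast\|\le\|A_j\|\to0$. In other words,
\[
 y=\lim_j\,(ye_j+yJe_jJ-ye_jJe_jJ)
\]
in norm. The first two terms lie in $\A$ and $\tA$. The third is compact by Lemma \ref{ends}(i), because $\A=[\A\Co(\dG)]$. Thus $y\in\B$.

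(ii) Argue in the same way with $A_jx:=T_h((T_gx)b_j)$ and $c_j:=J(1-e_j)J$. This gives $y=\lim_jyJe_jJ\in\tA$.
\end{proof}

Sakai's theorem for regular quantum groups is now at hand.

\begin{theorem}\label{regthm}
The following are equivalent for a regular locally compact quantum group $\G$:
\begin{items}
\item $\G$ is compact;
\item $L^1(\G)$ contains a non-zero one-sided ideal of $L^1(\G)^{\ast\ast}$;
\item $L^1(\G)$ has a non-zero weakly compact multiplier.
\end{items}
\end{theorem}
\begin{proof}
(i) $\Longrightarrow$ (ii): The Haar state spans such an ideal.

(ii) $\Longrightarrow$ (iii) is Gantmacher's theorem.

(iii) $\Longrightarrow$ (i): Let $h\in I(\G)$ be non-zero. Since $\B=\K$ by Lemma \ref{cross}, Proposition \ref{transfer}(i) shows that $\lambda(h)$ is a non-zero element of $\K\cap L^\infty(\dG)$. By Lemma \ref{push}, $\G$ is compact.
\end{proof}

The same method limits the scope for counterexamples. The product $\G_1\times\G_2$ is the quantum group with von Neumann algebra $L^\infty(\G_1)\bar\otimes L^\infty(\G_2)$ and the tensor product co-multiplication.

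\begin{proposition}\label{restrict}
Let $\G$ be a non-compact locally compact quantum group with $I(\G)\neq\{0\}$. Then:
\begin{items}
\item $\G$ is semi-regular, but not regular;
\item $\lambda(I(\G))$ lies in the closed span of the minimal projections of $L^\infty(\dG)$;
\item $\G$ is not a product of two non-compact locally compact quantum groups.
\end{items}
\end{proposition}
\begin{proof}
Let $h\in I(\G)$ be non-zero, and write $\lambda(h)=a+\tilde a+k$ with $a\in\A$, $\tilde a\in\tA$, and $k\in\K$.

(i) By Theorem \ref{regthm}, $\G$ is not regular. For $c\in\Co(\G)$, the operator $c(\lambda(h)-a)=c\tilde a+ck$ lies in $\A$. It is compact by Lemma \ref{ends}(i), because $\tA=[\Co(\dG)\tA]$. If $\A\cap\K=\{0\}$, it follows that $\lambda(h)=a$, contrary to Lemma \ref{push}.

(ii) follows from Proposition \ref{transfer}(i) and Lemma \ref{ends}(iii).

(iii) Suppose that $\G=\G_1\times\G_2$ with both factors non-compact, and index their objects accordingly. Then $\A=\A_1\otimes_{\min}\A_2$, and likewise for $\tA$, $\K$, and $\Co(\dG)$. The map $\Phi_1\otimes\tilde\Phi_2$ on ${\cal B}(\HH_1)\otimes_{\min}{\cal B}(\HH_2)$ fixes $\Co(\dG)$. It annihilates $\A$ and $\K$ through its first factor and $\tA$ through its second. So $\lambda(h)=0$, a contradiction.
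\end{proof}

\begin{theorem}\label{genthm}
The following are equivalent for any locally compact quantum group $\G$:
\begin{items}
\item $\G$ is compact;
\item $L^1(\G\times\G)$ has a non-zero weakly compact multiplier;
\item $L^1(\G)$ has a non-zero multiplier whose adjoint is strong-to-norm continuous.
\end{items}
\end{theorem}
\begin{proof}
If $\G$ is compact, then so is $\G\times\G$, and convolution with a Haar state has rank one. So (i) implies (ii) and (iii).

(ii) $\Longrightarrow$ (i) is Proposition \ref{restrict}(iii).

(iii) $\Longrightarrow$ (i): Conjugating a multiplier by $^\natural$ conjugates its adjoint by the strongly continuous isometry $x\mapsto\hat Jx\hat J$. So we may suppose that we have a left multiplier. By (\ref{mult}), $T_h$ is then strong-to-norm continuous for some $h\ne0$. Proposition \ref{transfer}(ii) and Lemma \ref{push} show that $\G$ is compact.
\end{proof}

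\section{Ideals of finite codimension}

In this section, we prove that $I(\G)$ has infinite codimension unless $\G$ is compact. The idea is that $L^1(\G)/I(\G)$ links any two irreducible summands of the regular representation. If this quotient is finite-dimensional, there is too little room for these summands.

Recall that the unitaries $\delta^{it}$ and $\hat\delta^{it}$ are group-like, and that
\begin{equation}\label{radford}
 P^{-2it}=\delta^{it}(J\delta^{it}J)\hat\delta^{it}(\hat J\hat\delta^{it}\hat J)\qquad(t\in\mathbb R)
\end{equation}
(see \cite{vDae}). For $r\geq1$, let $Q_r:=1_{[1/r,r]}(\hat\delta)\in L^\infty(\dG)$.

\begin{lemma}\label{atomic}
Suppose that $\G$ is not compact and that $I(\G)$ has finite codimension. Then:
\begin{items}
\item $\delta=1$, so that we may take $\psi=\phi$;
\item $L^\infty(\dG)\cong\text{$\ell^\infty$-}\bigoplus_\alpha{\cal B}(H_\alpha)$ for certain Hilbert spaces $H_\alpha$, the space $\lambda(I(\G))$ is $w^\ast$-dense in $L^\infty(\dG)$, and each minimal projection of $L^\infty(\dG)$ lies in $\Co(\dG)\cap\B$;
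\item each $Q_r$ has finite rank on each $H_\alpha$.
\end{items}
\end{lemma}
\begin{proof}
(i) By Lemma \ref{basic}(ii), all $\delta^{it}$ lie in the finite-dimensional space $I(\G)^\perp$. Distinct group-like unitaries are linearly independent. So $\{\delta^{it}:t\in\mathbb R\}$ is finite and connected, whence $\delta=1$.

(ii) The $w^\ast$-closure of $\lambda(I(\G))$ is an ideal $zL^\infty(\dG)$ of finite codimension, with $z$ a central projection. As $L^\infty(\dG)$ is in standard form, $1-z$ has finite rank on $\HH$. So $z=1$ by Lemma \ref{push}. By Proposition \ref{transfer}(i) and Lemma \ref{ends}(iii), $L^\infty(\dG)$ then has the stated form, and $\lambda(I(\G))$ is contained in $c_0$-$\bigoplus_\alpha\K(H_\alpha)$. Being $w^\ast$-dense in the second dual of this algebra, $\lambda(I(\G))$ is norm dense in the algebra itself. This gives the last assertion.

(iii) If $Q_r$ is non-zero on $H_\alpha$, choose a minimal projection $p\le Q_r$ in ${\cal B}(H_\alpha)$. By (i) and (\ref{radford}), we have $p\hat JQ_r\hat J\le1_{[1/r,r]}(P)$. Since $p\in\B$, Lemma \ref{ends}(ii) shows that the projection $p\hat JQ_r\hat J$ is compact. Its rank equals the rank of $Q_r$ on $H_\alpha$.
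\end{proof}

Extend $T_f$ to ${\cal B}(\HH)$ by
\[
 T_fX:=(f\otimes\id)(W^\ast(1\otimes X)W).
\]
These are normal $L^\infty(\dG)'$-bimodule maps, and $T_gT_f=T_{f\ast g}$. We note the following:
\begin{equation}\label{inv}
 \text{if ${\cal Y}\subset{\cal B}(\HH)$ is invariant under all $T_f$, then $[{\cal Y}\HH]$ is invariant under $L^\infty(\dG)$.}
\end{equation}
Indeed, let $E$ be the projection onto $[{\cal Y}\HH]^\perp$, and let $Y\in{\cal Y}$. Then $(1\otimes E)W^\ast(1\otimes Y)W=0$. Cancelling $W$ and slicing, we get $E\cl(f)Y=0$ for all $f$.

Consider the $L^\infty(\dG)'$-bimodule
\[
 {\cal S}:=\{X\in{\cal B}(\HH):T_hX=0\text{ for all }h\in I(\G)\}.
\]

\begin{lemma}\label{link}
In the situation of Lemma \ref{atomic}, let $z_\alpha$ be the identity of ${\cal B}(H_\alpha)$. Then $z_\beta{\cal S}z_\alpha\neq\{0\}$ for all $\alpha$ and $\beta$.
\end{lemma}
\begin{proof}
Let $\cal Z$ be the set of all $w^\ast$-limits of nets $(x_kw_k)$, where $(x_k)$ is a bounded, strongly null net in $L^\infty(\G)$ and $(w_k)$ is a bounded net in $L^\infty(\dG)'$. For $Z,Z'\in{\cal Z}$ and $h\in I(\G)$, we have, in the obvious notation,
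\[
 T_h(Z'^\ast Z)=w^\ast\text{-}\lim_l\,w^\ast\text{-}\lim_k\,w_l'^\ast\,T_h(x_l'^\ast x_k)\,w_k .
\]
The product net $(x_l'^\ast x_k)$ is strongly$^\ast$ null, so the limit is $0$ by Lemma \ref{basic}(i). Thus ${\cal Z}^\ast{\cal Z}\subset{\cal S}$, and it suffices to show that $[{\cal Z}z_\alpha\HH]=\HH$ for each $\alpha$.

By the Schwarz inequality, $T_f$ preserves bounded, strongly null nets. Hence ${\cal Z}z_\alpha$ is invariant under all $T_f$. It is also invariant under left multiplication by $L^\infty(\G)$. By (\ref{inv}) and (b), $[{\cal Z}z_\alpha\HH]$ is $\{0\}$ or $\HH$. It remains to show that ${\cal Z}z_\alpha\neq\{0\}$.

Let $p\le z_\alpha$ be a minimal projection of $L^\infty(\dG)$. For positive $a\in\Co(\G)$, we have $pap\in\A$. Applying $\Phi$, we see that $pap\geq\epsilon p$ holds for no $\epsilon>0$. Hence there is a net $(\xi_k)$ of unit vectors in $p\HH$ with $\|a\xi_k\|\to0$ for all $a\in\Co(\G)$, and therefore for all $a\in\A+\K$. Since $p\in\B$, the same cannot hold for all $a\in\tA$. After passing to a subnet, we thus find $c\in\Co(\G)\cap\N_\phi$ with
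\[
 \|JcJ\xi_k\|\geq2\quad\text{for all $k$}.
\]
Fix a unit vector $\xi\in p\HH$. As $p$ is minimal, there are contractions $w_k\in L^\infty(\dG)'$ with $\xi_k=w_k\xi$. As $p\in\Co(\dG)$, there is $g\in D$ with $\|c\|\,\|\cl(g)^2-p\|\le1$.

Since $\psi=\phi$, Lemma \ref{local}(i), formula (\ref{impl}), and the closedness of $\Lambda$ provide $x_k\in\N_\phi$ with $\Lambda(x_k)=\cl(g)\xi_k$ and $\|x_k\|\le C_g$. Let $y_k:=T_gx_k$ and $\eta:=\cl(g)^2\xi\in z_\alpha\HH$. Then
\[
 \Lambda(y_k)=\cl(g)^2\xi_k=w_k\eta\qquad\text{and}\qquad\|JcJ\Lambda(y_k)\|\geq1 .
\]
For $b\in\Co(\G)$, we have $\Lambda(b^\ast x_k)=b^\ast\cl(g)\xi_k\to0$, because $b^\ast\cl(g)\in\A$. By Lemma \ref{local}(i) and (ii), it follows that $\|ay_k\|\to0$ for all $a\in\Co(\G)$. So the bounded net $(y_k^\ast)$ is strongly null, and any $w^\ast$-cluster point $Z$ of $(y_k^\ast w_k)$ lies in $\cal Z$. By (\ref{tomita}),
\[
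 \langle JcJy_k^\ast w_k\eta,J\Lambda(c)\rangle=\langle JcJ\Lambda(y_k),y_kJ\Lambda(c)\rangle=\|JcJ\Lambda(y_k)\|^2\geq1 .
\]
Hence $Z\eta\neq0$.
\end{proof}

\begin{theorem}\label{codim}
The following are equivalent for any locally compact quantum group $\G$:
\begin{items}
\item $\G$ is compact;
\item some subspace of finite codimension in $L^1(\G)$ is a one-sided ideal of $L^1(\G)^{\ast\ast}$;
\item $I(\G)$ has finite codimension in $L^1(\G)$.
\end{items}
\end{theorem}
\begin{proof}
(i) $\Longrightarrow$ (ii) was noted after Lemma \ref{local}. The implication (ii) $\Longrightarrow$ (iii) is clear for a right ideal; for a left ideal, apply $^\natural$.

(iii) $\Longrightarrow$ (i): Assume that $\G$ is not compact, so that the two lemmas apply.

We first introduce translations by $\hat\delta^{it}$. Since $\hat\delta^{it}$ is group-like, and by (d) and (\ref{radford}),
\[
 (\Ad\hat\delta^{it}\otimes\id)(W)=(1\otimes\hat\delta^{-it})W,\qquad
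 (\tau_{2t}\otimes\id)(W)=(1\otimes\hat\delta^{it})W(1\otimes\hat\delta^{-it}).
\]
So $\Ad\hat\delta^{it}$ and $\gamma_t:=\tau_{2t}\circ\Ad\hat\delta^{it}$ are continuous automorphism groups of $L^\infty(\G)$, and $(\gamma_t\otimes\id)(W)=W(1\otimes\hat\delta^{-it})$. For $f\in L^1(\G)$ and $X\in{\cal B}(\HH)$, this gives
\begin{equation}\label{transl}
\begin{gathered}
 \lambda(f\circ\Ad\hat\delta^{it})=\hat\delta^{-it}\lambda(f),\qquad \lambda(f\circ\gamma_t)=\lambda(f)\hat\delta^{-it},\\
 T_{f\circ\gamma_t}X=\hat\delta^{it}(T_fX)\hat\delta^{-it}.
\end{gathered}
\end{equation}
The map $f\mapsto f\circ\Ad\hat\delta^{it}$ is a left multiplier and thus preserves $I(\G)$. Hence $f\mapsto f\circ\gamma_t$ preserves $I(\G)$ as well. The induced group of isometries on $L^1(\G)/I(\G)$ is diagonalizable. Choose a basis $g_1,\ldots,g_d$ of $L^1(\G)$ modulo $I(\G)$ and numbers $\theta_s>0$ with $g_s\circ\gamma_t-\theta_s^{it}g_s\in I(\G)$. Choose $\theta\geq1$ with all $\theta_s\in[1/\theta,\theta]$.

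Next, we show that $Q_rL^\infty(\dG)Q_r$ is finite-dimensional for each $r$. Fix $\alpha$ and a minimal projection $p'$ of $z_\alpha L^\infty(\dG)'$, so that $p'\HH\cong H_\alpha$. Let $\beta_1,\ldots,\beta_n$ be distinct indices with $Q_rz_{\beta_j}\neq0$. By Lemma \ref{link} and the bimodule property, there are non-zero $X_j\in z_{\beta_j}{\cal S}p'$. Set
\[
 X:=X_1+\cdots+X_n,\qquad{\cal Y}:=\{T_fX:f\in L^1(\G)\},\qquad\KK:=[{\cal Y}\HH].
\]
By (\ref{inv}), $\KK$ is invariant under $L^\infty(\dG)$. Each $z_{\beta_j}\KK$ is non-zero, because $z_{\beta_j}T_fX=T_fX_j\neq0$ for some $f$. The factor ${\cal B}(H_{\beta_j})$ acts faithfully on $z_{\beta_j}\KK$, so $Q_rz_{\beta_j}\KK\neq\{0\}$. Thus $\dim Q_r\KK\geq n$.

On the other hand, since $X\in{\cal S}$, the space $\cal Y$ is spanned by the $d$ operators $Y_s:=T_{g_s}X$. They satisfy $Y_s=Y_sp'$ and, by (\ref{transl}), $\hat\delta^{it}Y_s=Y_s(\theta_s\hat\delta)^{it}$. Therefore $Q_rY_s=Q_rY_sQ_{\theta r}p'$, and
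\[
 n\le\dim Q_r\KK\le d\,\rank(Q_{\theta r}p').
\]
By Lemma \ref{atomic}(iii), this bound is finite. So $Q_r$ is non-zero on only finitely many $H_\beta$ and has finite rank on each of them. Hence $Q_rL^\infty(\dG)Q_r$ is finite-dimensional.

In particular, the spectrum of $\log\hat\delta$ has no accumulation point in $\mathbb R$. So $Q_r=\int k(t)\hat\delta^{-it}\,dt$ for some $k\in L^1(\mathbb R)$, and (\ref{transl}) yields $Q_r\lambda(I(\G))Q_r\subset\lambda(I(\G))$. The left-hand side is $w^\ast$-dense in the finite-dimensional algebra $Q_rL^\infty(\dG)Q_r$. It follows that $Q_r\in\lambda(I(\G))$.

Finally, let $f=\int k(t)\,f_0\circ\gamma_t\,dt$, where $f_0\in L^1(\G)$ and $k\in L^1(\mathbb R)$ has compactly supported Fourier transform. Then $\lambda(f)=\lambda(f)Q_r$ for large $r$, so that $f\in I(\G)$. Such $f$ are dense, whence $I(\G)=L^1(\G)$. This contradicts Lemma \ref{basic}(ii) with $u=1$.
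\end{proof}

\section{The quantum $E(2)$ group}

Fix $q\in(0,1)$. On $\ell^2(\mathbb Z^2)$, define a unitary $v$ and a normal operator $n$ by
\[
 ve_{k,l}:=e_{k-1,l},\qquad ne_{k,l}:=q^ke_{k,l+1}.
\]
The quantum group $\G=E_q(2)$ was constructed by Woronowicz (\cite{Wor1}), and its Haar weight by S.\ Baaj (\cite{Baa}). The algebra $L^\infty(\G)$ is generated by $v$ and the bounded Borel functions of $n$, and
\[
 \Co(\G)=[v^jF(n):j\in\mathbb Z,\ F\in\Co(\mathrm{Sp}(n))].
\]
This $C^\ast$-algebra is not unital, so $\G$ is not compact. The co-multiplication sends $v$ to $v\otimes v$ and $n$ to the closure of $v\otimes n+n\otimes v^\ast$, which is a normal operator $\Gamma n$. The algebra $\{v\}''$ is a copy of $L^\infty(\mathbb T)$ with its usual co-multiplication. So restriction to $\{v\}''$ is a homomorphism of $L^1(\G)$ onto $L^1(\mathbb T)$.

We shall see that, at infinity, translation by $\G$ reduces to an action of $\mathbb T$. Let $p_r$ be the projection onto $[e_{k,l}:k\geq-r]$. It is the spectral projection of $n$ for a compact open subset of $\mathrm{Sp}(n)$, so $p_r\in\Co(\G)$. The unitary in the next lemma is Woronowicz's quantum exponential function, and the conjugation formula for $\Gamma n$ goes back to \cite{Wor2}. We verify it directly.

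\begin{lemma}\label{exp}
Let $\G=E_q(2)$. There is a unitary $Z\in L^\infty(\G)\bar\otimes L^\infty(\G)$ such that:
\begin{items}
\item $Z(\Gamma x)Z^\ast\in\{v\}''\bar\otimes L^\infty(\G)$ for all $x\in L^\infty(\G)$;
\item $\lim_{r\to\infty}\|(Z-1)(p_s\otimes(1-p_r))\|=0$ for each $s$.
\end{items}
\end{lemma}
\begin{proof}
For $m\in\mathbb Z$, set
\[
 F_m(\zeta):=\prod_{j=0}^\infty\frac{1+q^{2j+m}\zeta^{-1}}{1+q^{2j+m}\zeta}.
\]
The $j$-th denominator has a zero in $\{0<|\zeta|<q^{-1}\}$ only if $2j+m\le0$. This zero is cancelled by the numerator with index $-j-m\geq0$. So $F_m$ is holomorphic on this punctured disc. On $\mathbb T$, we have $|F_m|=1$, and $F_m\to1$ uniformly as $m\to\infty$. Moreover,
\begin{equation}\label{feq}
 F_m(q\zeta)=F_{m-1}(\zeta)(1+q^{m-1}\zeta).
\end{equation}

Let $\KK_m:=[e_{k,l}\otimes e_{k',l'}:k-k'+1=m]$. With $u$ the phase of $n$, the unitary $Y:=v^\ast u\otimes v^\ast u^\ast$ acts by
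\[
 Y(e_{k,l}\otimes e_{k',l'})=e_{k+1,l+1}\otimes e_{k'+1,l'-1}
\]
and is reduced by each $\KK_m$. Let $Z$ be $F_m(Y)$ on $\KK_m$. Then $Z$ is a unitary in $L^\infty(\G)\bar\otimes L^\infty(\G)$ that commutes with $v\otimes v$. The range of $p_s\otimes(1-p_r)$ lies in $\bigoplus_{m\geq r-s+2}\KK_m$, which proves (ii).

Write $A:=v\otimes n$ and $B:=n\otimes v^\ast$, and let $e\in\KK_m$ be a basis vector. Then
\[
 Ae\in\KK_{m-1},\qquad Be=q^{m-1}YAe,\qquad AY^je=q^jY^jAe\quad(j\in\mathbb Z).
\]
The Laurent series of $F_m$ converges absolutely for $|\zeta|=1$ and for $|\zeta|=q$. As $A$ is closed, $Ze$ lies in its domain, and (\ref{feq}) gives
\[
 AZe=F_m(qY)Ae=F_{m-1}(Y)(1+q^{m-1}Y)Ae=Z(A+B)e .
\]
Since $|A|$ and $|B|$ are diagonal, the basis vectors span a core for $\Gamma n$. So $\Gamma n\subset Z^\ast AZ$, and equality holds because both operators are normal. The normal $^\ast$-homomorphism $Z\Gamma(\cdot)Z^\ast$ thus sends the generators $v$ and $n$ to $v\otimes v$ and $v\otimes n$. Both are affiliated with $\{v\}''\bar\otimes L^\infty(\G)$, which proves (i).
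\end{proof}

\begin{theorem}\label{E2}
For the non-compact quantum group $\G=E_q(2)$, we have
\[
 I(\G)=\{h\in L^1(\G):h(v^j)=0\text{ for all }j\in\mathbb Z\}.
\]
This is a non-zero two-sided ideal of $L^1(\G)^{\ast\ast}$, and $L^1(\G)/I(\G)\cong L^1(\mathbb T)$. In particular, $L^1(\G)$ has non-zero weakly compact multipliers.
\end{theorem}
\begin{proof}
Every $h\in I(\G)$ annihilates the powers of $v$, by Lemma \ref{basic}(ii).

Conversely, suppose that $h$ annihilates the powers of $v$, and hence $\{v\}''$. Let $x\in L^\infty(\G)$ be a contraction, and set $X:=Z(\Gamma x)Z^\ast$. By Lemma \ref{exp}(i), $(h\otimes\id)(X)=0$, so that
\[
 T_hx=(h\otimes\id)(Z^\ast XZ-X).
\]
With $h_s:=h(p_s\,\cdot\,p_s)$, we obtain
\[
 \|(1-p_r)(T_hx)(1-p_r)\|\le2\|h-h_s\|+2\|h\|\,\|(Z-1)(p_s\otimes(1-p_r))\| .
\]
The right-hand side does not depend on $x$. It becomes arbitrarily small if we take first $s$ and then $r$ large. Hence $T_h$ is the norm limit of the operators
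\[
 x\mapsto p_r(T_hx)+(1-p_r)(T_hx)p_r .
\]
These are weakly compact by Lemma \ref{local}(iii), and so $h\in I(\G)$.

Thus $I(\G)$ is the kernel of the restriction map onto $L^1(\mathbb T)$. It contains the non-zero functional $x\mapsto\langle xe_{0,0},e_{0,1}\rangle$. Since $v$ is group-like, $R(v)=v^\ast$, and so $I(\G)^\natural=I(\G)$. Multiplication by elements of $I(\G)$ is therefore weakly compact from both sides, and $I(\G)$ is a two-sided ideal of $L^1(\G)^{\ast\ast}$.
\end{proof}

Proposition \ref{restrict} gives necessary conditions only; we have not classified the non-compact $\G$ with $I(\G)\neq\{0\}$. We close by collecting the characterizations of compactness.

\begin{corollary}
For a locally compact quantum group $\G$, each of the following is equivalent to compactness:
\begin{items}
\item a subspace of finite codimension in $L^1(\G)$ is an ideal of $L^1(\G)^{\ast\ast}$;
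\item $\G$ is regular, and a non-zero subspace of $L^1(\G)$ is an ideal of $L^1(\G)^{\ast\ast}$;
\item a non-zero subspace of $L^1(\G\times\G)$ is an ideal of $L^1(\G\times\G)^{\ast\ast}$.
\end{items}
In {\rm(ii)}, regularity can neither be omitted nor weakened to semi-regularity.
\end{corollary}

\begin{thebibliography}{99}
\bibitem{AKMMN} M.\ Amini, M.\ Kalantar, A.\ Medghalchi, A.\ Mollakhalili, and M.\ Neufang, Compact elements and operators of quantum groups. \emph{Glasgow Math.\ J.} \textbf{59} (2017), 445--462.
\bibitem{Baa} S.\ Baaj, Repr\'esentation r\'eguli\`ere du groupe quantique des d\'eplacements de Woronowicz. \emph{Ast\'erisque} \textbf{232} (1995), 11--48.
\bibitem{BS} S.\ Baaj and G.\ Skandalis, Unitaires multiplicatifs et dualit\'e pour les produits crois\'es de $C^\ast$-alg\`ebres. \emph{Ann.\ Sci.\ \'Ecole Norm.\ Sup.} \textbf{26} (1993), 425--488.
\bibitem{BSV} S.\ Baaj, G.\ Skandalis, and S.\ Vaes, Non-semi-regular quantum groups coming from number theory. \emph{Comm.\ Math.\ Phys.} \textbf{235} (2003), 139--167.
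\bibitem{HNR} Z.\ Hu, M.\ Neufang, and Z.-J.\ Ruan, Module maps over locally compact quantum groups. \emph{Studia Math.} \textbf{211} (2012), 111--145.
\bibitem{Kal} M.\ Kalantar, Compact operators in regular LCQ groups. \emph{Canad.\ Math.\ Bull.} \textbf{57} (2014), 546--550.
\bibitem{Kus} J.\ Kustermans, Locally compact quantum groups in the universal setting. \emph{Internat.\ J.\ Math.} \textbf{12} (2001), 289--338.
\bibitem{KV1} J.\ Kustermans and S.\ Vaes, Locally compact quantum groups. \emph{Ann.\ Sci.\ \'Ecole Norm.\ Sup.} \textbf{33} (2000), 837--934.
\bibitem{KV2} J.\ Kustermans and S.\ Vaes, Locally compact quantum groups in the von Neumann algebraic setting. \emph{Math.\ Scand.} \textbf{92} (2003), 68--92.
\bibitem{Lau} A.\ T.-M.\ Lau, The second conjugate algebra of the Fourier algebra of a locally compact group. \emph{Trans.\ Amer.\ Math.\ Soc.} \textbf{267} (1981), 53--63.
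\bibitem{Lax} P.\ D.\ Lax, Symmetrizable linear transformations. \emph{Comm.\ Pure Appl.\ Math.} \textbf{7} (1954), 633--647.
\bibitem{MM} A.\ Medghalchi and A.\ Mollakhalili, Compact and weakly compact multipliers of locally compact quantum groups. \emph{Bull.\ Iranian Math.\ Soc.} \textbf{44} (2018), 101--136.
\bibitem{Run} V.\ Runde, Characterizations of compact and discrete quantum groups through second duals. \emph{J.\ Operator Theory} \textbf{60} (2008), 415--428.
\bibitem{Sak} S.\ Sakai, Weakly compact operators on operator algebras. \emph{Pacific J.\ Math.} \textbf{14} (1964), 659--664.
\bibitem{Tak} M.\ Takesaki, \emph{Theory of Operator Algebras}, I. Springer, 1979.
\bibitem{vDae} A.\ Van Daele, Locally compact quantum groups. A von Neumann algebra approach. \emph{SIGMA} \textbf{10} (2014), 082.
\bibitem{Wat} S.\ Watanabe, A Banach algebra which is an ideal in the second dual space. \emph{Sci.\ Rep.\ Niigata Univ.\ Ser.\ A} \textbf{11} (1974), 95--101.
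\bibitem{Wor1} S.\ L.\ Woronowicz, Quantum $E(2)$ group and its Pontryagin dual. \emph{Lett.\ Math.\ Phys.} \textbf{23} (1991), 251--263.
\bibitem{Wor2} S.\ L.\ Woronowicz, Operator equalities related to the quantum $E(2)$ group. \emph{Comm.\ Math.\ Phys.} \textbf{144} (1992), 417--428.
\end{thebibliography}
\end{document}
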